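\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}[3]{\begin{trivlist}\item[]
    #1\\
    \textbf{Input:} #2\\
    \textbf{Output:} #3
\end{trivlist}}
\title{Approximating the Greedoid Tutte Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity of approximating the Tutte polynomials of rooted graphs, rooted digraphs and binary greedoids at a fixed rational point $(x,y)$ with $x,y\geq 1$. For rooted graphs we give a fully polynomial randomised approximation scheme whenever $(x-1)(y+4)\leq 1$. We show that approximation is NP-hard when $(x-1)(y-1)<1<(x-1)y$, and $\#$BIS-hard when $(x-1)(y-1)>1$. The algorithm has no directed analogue unless $\mathrm{NP}=\mathrm{RP}$: for rooted digraphs and $y>1$, approximation is NP-hard everywhere strictly between the line $x=1$ and the hyperbola $(x-1)(y-1)=1$. For binary greedoids we obtain a dichotomy on the whole quadrant. The exact threshold for rooted graphs is left open.
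\end{abstract}

\section{Introduction}

Gordon and McMahon~\cite{GM} extended the Tutte polynomial from matroids to greedoids. For a greedoid $\Gamma$ with ground set $E$ and rank function $\rho$, it is
\[ T(\Gamma;x,y)=\sum_{A\subseteq E}(x-1)^{\rho(E)-\rho(A)}(y-1)^{|A|-\rho(A)}.\]
The main examples come from rooted graphs, rooted digraphs and binary matrices. For a connected rooted graph $G$, the polynomial includes the following quantities.
\begin{itemize}
\item $T(G;2,1)$ counts the subtrees containing the root. Counting subtrees exactly is $\#$P-complete~\cite{Jerrum}.
\item For $y>1$, $T(G;1,y)$ is a simple multiple of the all-terminal reliability of $G$.
\item For $x,y>1$, $T(G;x,y)$ is a simple multiple of a value of the probability generating function for the size of the root's cluster in bond percolation.
\end{itemize}

Knapp and Noble~\cite{KN} determined the complexity of exact evaluation at every rational point for all three classes, in analogy with the theorem of Jaeger, Vertigan and Welsh~\cite{JVW} for unrooted graphs. Write $H_1$ for the hyperbola $(x-1)(y-1)=1$. In the quadrant $x,y\geq 1$, their results say that evaluation is $\#$P-hard at every point off $H_1$, with the single exception of $(1,1)$ for graphs and digraphs.

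This leaves the question of which hard points can be approximated. For unrooted graphs the question has a long history. Goldberg and Jerrum proved hardness on much of the plane~\cite{GJ08,GJ12}. Guo and Jerrum~\cite{GuoJerrum} found a fully polynomial randomised approximation scheme (FPRAS) on the half-line $x=1$, $y\geq 1$, and Anari, Liu, Oveis Gharan and Vinzant~\cite{ALOV} found one at all $x,y\geq 1$ with $(x-1)(y-1)\leq 1$, for every matroid.

For the greedoid polynomial, the approximation schemes that we know of in the literature concern the line $x=1$. There the polynomial of a rooted graph agrees with that of the underlying graph, and Chen and Liu~\cite{CL} have recently dealt with rooted digraphs. Off this line a new difficulty appears. The root need not reach every vertex, and the unreached vertices behave like the Steiner vertices of the Steiner tree problem. Feng, Fu and Guo~\cite{FFG} gave an FPRAS for the reliability of a network with two terminals, but here the number of vertices that must be reached and the number that need not be reached are both unbounded.

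Our main result shows that there is nevertheless a two-dimensional region of tractable points. It also shows that, unlike for unrooted graphs, the region stops short of $H_1$.

\begin{theorem}\label{thm:graphs}
Let $x,y\geq 1$ be fixed rationals, and consider evaluating the Tutte polynomial of a connected rooted graph at $(x,y)$.
\begin{enumerate}[label=(\roman*)]
\item If $(x-1)(y+4)\leq 1$, there is an FPRAS.
\item If $(x-1)(y-1)<1<(x-1)y$, approximation is NP-hard, even for simple, planar, bipartite graphs.
\item If $(x-1)(y-1)>1$, approximation is $\#$BIS-hard.
\end{enumerate}
\end{theorem}

Thus, as $x$ increases from $1$ with $y>1$ fixed, the problem is first approximable and then NP-hard. It is exactly solvable on $H_1$ and $\#$BIS-hard beyond it. Parts (i) and (ii) can be restated in the language of reliability.

\begin{corollary}\label{cor:rel}
Fix rationals $p,\lambda\in(0,1)$. In a connected rooted graph, let each edge work with probability $p$ and let each vertex be a terminal with probability $1-\lambda$, all independently. The probability that every terminal is joined to the root by working edges has an FPRAS if $\lambda\leq p/(5-4p)$, and is NP-hard to approximate if $\lambda>p$.
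\end{corollary}

For digraphs the two-dimensional region disappears.

\begin{theorem}\label{thm:digraphs}
Let $x\geq 1$ and $y>1$ be fixed rationals. Evaluating the Tutte polynomial of a root-connected digraph at $(x,y)$ has an FPRAS if $x=1$ or $(x,y)\in H_1$. Approximation is NP-hard if $0<(x-1)(y-1)<1$, and $\#$BIS-hard if $(x-1)(y-1)>1$.

Approximation is also NP-hard at $(x,1)$ for every rational $x>2$.
\end{theorem}

The case $x=1$ is due to Chen and Liu, and the points on $H_1$ are treated in~\cite{KN}. For binary greedoids the tractable region is larger than for rooted graphs.

\begin{theorem}\label{thm:binary}
Let $x,y\geq 1$ be fixed rationals. Evaluating the Tutte polynomial of a binary greedoid at $(x,y)$ has an FPRAS if $(x-1)(y-1)\leq 1$. Otherwise approximation is NP-hard.
\end{theorem}

The classification is not complete. For rooted graphs we have not settled the points with $1/(y+4)<x-1\leq 1/y$, which include $(2,1)$. For digraphs we have not settled the points $(x,1)$ with $1<x\leq 2$. We also do not know whether the $\#$BIS-hard points are NP-hard.

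The proof of Theorem~\ref{thm:graphs}(i) uses a Markov chain that adds and removes whole components of the unreached set. Chains of this kind are familiar for polymer models~\cite{CGGPSV}. Here, however, every two components interact through the reliability of the rest of the graph, and the degrees are unbounded, so the usual summability conditions are not available. We instead write the rate at which a component appears as the expectation of a random variable attached to the bridges of a random connected subgraph. The interaction between components then becomes a covariance. We control it by applying one spectral criterion twice, first to the connected subgraphs and then to the components.

The criterion is known. It comes from the Bochner method for birth-and-death processes~\cite{BCDP,KKO}. Its version for downward closed families appears in~\cite{CCCYZ}, and G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller~\cite{Gobel} gave a short proof of it by this method.

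The paper is arranged as follows. Section~\ref{sec:prelim} contains definitions and the results that we quote. Section~\ref{sec:tutte} gives two expansions of the polynomial, and Section~\ref{sec:constr} describes the constructions used in the reductions. Theorems~\ref{thm:graphs}, \ref{thm:digraphs} and~\ref{thm:binary} are proved in Sections~\ref{sec:graphs}, \ref{sec:digraphs} and~\ref{sec:binary} respectively. Appendix~\ref{sec:appendix} contains a proof of the spectral criterion in the form that we need.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rooted graphs, rooted digraphs and binary greedoids}

Graphs and digraphs may have loops and parallel edges. Let $G$ be a graph or digraph with vertex set $V$, edge set $E$ and root $r$. A set $A\subseteq E$ \emph{reaches} a vertex $v$ if it contains a path from $r$ to $v$, directed in the case of a digraph. The rank $\rho(A)$ is the number of vertices other than $r$ that $A$ reaches. We always assume that $E$ reaches every vertex, so that $G$ is connected or \emph{root-connected}.

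Let $M$ be a binary matrix. A set $A$ of its columns is \emph{feasible} if the square submatrix formed by $A$ and the first $|A|$ rows is non-singular. The rank $\rho(A)$ is the largest size of a feasible subset of $A$. If some row depends linearly on earlier rows, then deleting it and all later rows does not change the feasible sets. So we assume that the rows are independent.

We write $T(G;x,y)$ and $T(M;x,y)$ for the corresponding Tutte polynomials, with the convention that $0^0=1$.

\subsection{Complexity}

For a fixed point $(x,y)$ and one of the three classes $\mathbb G$ above, we consider the following problem.

\prob{\textsc{Tutte}$[\mathbb G,x,y]$}{A graph, digraph or matrix representing $\Gamma\in\mathbb G$.}{$T(\Gamma;x,y)$.}

An \emph{FPRAS} takes an instance and $\varepsilon>0$, runs in time polynomial in the input size and $1/\varepsilon$, and with probability at least $3/4$ returns the answer to within a factor $e^{\varepsilon}$. We say that approximation is \emph{NP-hard} if it is NP-hard to find the answer to within a factor $2$. There is then no FPRAS unless $\mathrm{NP}=\mathrm{RP}$.

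The problem $\#$BIS asks for the number of independent sets in a bipartite graph. We say that approximation is \emph{$\#$BIS-hard} if $\#$BIS has an approximation-preserving reduction to the problem~\cite{DGGJ}. No FPRAS for $\#$BIS is known; see~\cite{LY} for a recent subexponential algorithm.

We use two known approximation schemes. For graphic matroids and $y>1$, the counting statement in the first is due to Guo and Jerrum~\cite{GuoJerrum}.

\begin{theorem}[Anari, Liu, Oveis Gharan, Vinzant~\cite{ALOV}]\label{thm:alov}
Fix a rational $y\geq 1$. Given a matroid of rank $k$ with an independence oracle, assign weight $(y-1)^{|A|-k}$ to each spanning set $A$. The total weight has an FPRAS. A spanning set can be sampled in proportion to its weight, to within total variation distance $\varepsilon$, in time polynomial in the number of elements and $1/\varepsilon$.
\end{theorem}

\begin{theorem}[Chen, Liu~{\cite[Corollary C.12]{CL}}]\label{thm:cl}
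There is an FPRAS for the probability that every vertex of a rooted digraph is reached, when its edges are retained independently with given rational probabilities.
\end{theorem}

\subsection{A spectral criterion}

Let $\mathcal S$ be a non-empty family of subsets of a finite set that is closed under taking subsets. Let $\pi$ be a probability distribution with support $\mathcal S$. For $\sigma\in\mathcal S$ and distinct $i,j\notin\sigma$, put
\[ c_i(\sigma)=\frac{\pi(\sigma\cup i)}{\pi(\sigma)},\qquad c_{ij}(\sigma)=\frac{\pi(\sigma\cup\{i,j\})}{\pi(\sigma)}.\]
In all other cases, including $i=j$, these quantities are zero. The \emph{birth-and-death chain} of $\pi$ adds $i$ to $\sigma$ at rate $c_i(\sigma)$ and removes each element of $\sigma$ at rate $1$. It is irreducible and reversible with respect to $\pi$.

\begin{lemma}[\cite{KKO,CCCYZ,Gobel}]\label{lem:bochner}
Let $0\leq\kappa<1$. Suppose that for every $\sigma\in\mathcal S$ and every real vector $f$,
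\begin{equation}\label{eq:criterion}
\sum_{i,j}\big(c_{ij}(\sigma)-c_i(\sigma)c_j(\sigma)\big)f_if_j\leq\kappa\sum_i c_i(\sigma)f_i^2 .
\end{equation}
Then the birth-and-death chain has spectral gap at least $1-\kappa$. Equivalently, every function $g$ on $\mathcal S$ satisfies
\[ (1-\kappa)\Var_\pi g\leq \E_\pi\sum_{i\in\sigma}\big(g(\sigma)-g(\sigma-i)\big)^2.\]
\end{lemma}

\section{Two Expansions of the Tutte Polynomial}\label{sec:tutte}

From now on $x,y\geq 1$ are fixed, and we write
\[ \lambda=(x-1)(y-1),\qquad \beta=(x-1)y,\qquad \theta=\beta/x.\]
Since $x-\beta=1-\lambda$, we have $\theta<1$ when $\lambda<1$, and $\theta>1$ when $\lambda>1$.

Suppose first that $y>1$, and let the random set $A$ contain each element of $E$ independently with probability $1-1/y$. The definition of $T$ gives
\begin{equation}\label{eq:prob}
T(\Gamma;x,y)=y^{|E|}(y-1)^{-\rho(E)}\,\E\big[\lambda^{\rho(E)-\rho(A)}\big].
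\end{equation}
For a rooted graph and $\lambda<1$, the expectation is the probability described in Corollary~\ref{cor:rel}, with $p=1-1/y$. The inequalities $\lambda\leq p/(5-4p)$ and $\lambda>p$ are equivalent to $(x-1)(y+4)\leq 1$ and $\beta>1$ respectively. So the corollary follows from Theorem~\ref{thm:graphs}.

Now let $G$ be a connected rooted graph, and allow $y=1$. For a set $S$ of vertices, let $e(S)$ be the number of edges with both ends in $S$. If $S$ is non-empty, let
\[ t(S)=\sum_A (y-1)^{|A|-|S|+1},\]
where $A$ runs over the edge sets of the connected spanning subgraphs of $G[S]$. Thus $t(S)=0$ if $G[S]$ is disconnected. If $G[S]$ is connected, then restricting the sum to the supersets of one spanning tree gives
\begin{equation}\label{eq:tlower}
t(S)\geq y^{e(S)-|S|+1}.
\end{equation}

Group the sets $A\subseteq E$ according to the set $S$ of vertices that they reach. No edge leaving $S$ belongs to $A$, and the edges inside $V-S$ are unconstrained. Hence
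\begin{equation}\label{eq:expand}
T(G;x,y)=\sum_{S\ni r}W(S),\qquad\text{where } W(S)=(x-1)^{|V-S|}\,y^{e(V-S)}\,t(S).
\end{equation}
This expansion is used at $x=0$ by Luo, Wu and Lai~\cite{LWL}. A similar expansion holds for digraphs. There, every edge whose tail is not reached is unconstrained and contributes a factor $y$.

\section{Constructions}\label{sec:constr}

A \emph{pendant} at a vertex $v$ is an edge from $v$ to a new vertex, directed away from $v$ in the case of a digraph. The next observation is the local form of the attachment formula of~\cite{KN}.

\begin{lemma}\label{lem:pendant}
Adding $k$ pendants at $v$ multiplies the terms of the Tutte polynomial in which $v$ is reached by $x^k$, and multiplies the other terms by $\beta^k$.
\end{lemma}

\begin{proof}
If $v$ is reached, then a pendant contributes $1$ when present and $x-1$ when absent. If $v$ is not reached, then neither is the new vertex, which contributes $x-1$. The edge is then unconstrained and contributes $y$.
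\end{proof}

The second construction transfers hardness from graphs to digraphs. The coupling in its proof is well known; see Ball~\cite{Ball}.

\begin{lemma}\label{lem:bidirect}
Let $D$ be obtained from a connected rooted graph $G$ by replacing each edge by two oppositely directed edges. Then $T(D;x,y)=y^{|E(G)|}\,T(G;x,y)$.
\end{lemma}

\begin{proof}
Both sides are polynomials, so we may assume that $y>1$. Explore the random set $A$ from the root, testing an edge only when it leads from a vertex already reached to one not yet reached. In $D$, at most one edge of each opposite pair is ever tested. So $\rho(A)$ has the same distribution in $G$ and in $D$, and the result follows from~\eqref{eq:prob}.
\end{proof}

\section{Rooted Graphs}\label{sec:graphs}

We start with the tractable points. Until the end of the proof of Theorem~\ref{thm:graphs}(i), assume that $x>1$ and $(x-1)(y+4)\leq 1$. The case $x=1$ is covered by Theorem~\ref{thm:alov}. Put
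\[ a_k=\frac{\beta^k}{y},\qquad a=\sum_{k\geq 1}a_k=\frac{\beta}{y(1-\beta)}.\]
Our assumption says that $\beta\leq y/(y+4)$, which is equivalent to $a\leq 1/4$.

Let $G$ have $n$ vertices and $m$ edges. When $G[S]$ is connected, let $\nu_S$ be the distribution on the edge sets $A$ of its connected spanning subgraphs given by $\nu_S(A)=(y-1)^{|A|-|S|+1}/t(S)$. Our first use of Lemma~\ref{lem:bochner} gives a variance bound for $\nu_S$. This bound is also a consequence of the log-concavity established in~\cite{ALOV}.

\begin{lemma}\label{lem:poincare}
Let $Y$ be a real function on the edge sets of the connected spanning subgraphs of $G[S]$. Then
\[ \Var_{\nu_S}Y\leq \E_{\nu_S}\sum_{e\in E(G[S])-A}\big(Y(A\cup e)-Y(A)\big)^2.\]
\end{lemma}

\begin{proof}
Suppose that $y>1$, and apply Lemma~\ref{lem:bochner} to the set $\sigma$ of edges missing from $A$. Let $z=y-1$. We have $c_e=1/z$ if $e\in A$ is not a bridge of $(S,A)$, and $c_e=0$ otherwise.

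Call two non-bridges equivalent if they are equal or together form an edge cut of $(S,A)$. This is an equivalence relation, whose classes are the series classes. For non-bridges $e$ and $e'$, we have $c_{ee'}=0$ if they are equivalent and $c_{ee'}=z^{-2}$ if not. The left side of~\eqref{eq:criterion} therefore equals
\[ -z^{-2}\sum_{P}\Big(\sum_{e\in P}f_e\Big)^2,\]
where $P$ runs over the classes. So we may take $\kappa=0$. The case $y=1$ follows by letting $y$ tend to $1$ with $Y$ fixed.
\end{proof}

We next describe the unreached set in terms of its components. A \emph{polymer} is a non-empty set $C\subseteq V-r$ such that $G[C]$ is connected. Let $\delta(C)$ be the set of edges with exactly one end in $C$, and put
\[ d(C)=|\delta(C)|,\qquad w(C)=(x-1)^{|C|}y^{e(C)}.\]
Two polymers are \emph{compatible} if they are disjoint and no edge joins them. In particular, no polymer is compatible with itself.

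For a set $\sigma$ of pairwise compatible polymers, let $S(\sigma)$ be the set of vertices lying in none of them. Let $\mathcal S$ be the family of such sets $\sigma$ for which $G[S(\sigma)]$ is connected. Every polymer of $\sigma$ has a neighbour in $S(\sigma)$, because $G$ is connected. So $\mathcal S$ is closed under taking subsets. By~\eqref{eq:expand},
\[ \pi(\sigma)=\frac{t(S(\sigma))\prod_{C\in\sigma}w(C)}{T(G;x,y)}\]
is a probability distribution with support $\mathcal S$.

The following proposition is the main step in the proof.

\begin{proposition}\label{prop:gap}
The birth-and-death chain of $\pi$ has spectral gap at least $1-\kappa$, where $\kappa=4a-\beta(1-\beta)/y<1$.
\end{proposition}

\begin{proof}
We verify~\eqref{eq:criterion}. Fix $\sigma\in\mathcal S$ and a vector $f$, and write $S=S(\sigma)$. Call a polymer \emph{available} if it is compatible with every member of $\sigma$. Only available polymers contribute to~\eqref{eq:criterion}, and for the rest of the proof we consider no others. An available polymer $C$ is contained in $S$, and $\delta(C)\subseteq E(G[S])$.

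Let $A$ have distribution $\nu_S$. The set $A$ contains at least one edge of $\delta(C)$, and we say that $C$ \emph{hangs} in $A$ if it contains exactly one. This edge is then a bridge of $(S,A)$, and $C$ is the side of the bridge that does not contain $r$. In particular, any two hanging polymers are disjoint or nested. Define
\[ X_C(A)=\begin{cases}\dfrac{w(C)}{d(C)\,t(C)}&\text{if $C$ hangs in $A$,}\\[1ex] 0&\text{otherwise.}\end{cases}\]
By~\eqref{eq:tlower},
\begin{equation}\label{eq:Xbound}
X_C\leq d(C)X_C\leq a_{|C|}.
\end{equation}

A set $A$ in which $C$ hangs consists of a connected spanning subgraph of $G[C]$, a connected spanning subgraph of $G[S-C]$, and one edge of $\delta(C)$. The exponent of $y-1$ is additive over the two subgraphs. Hence
\[ \E X_C=w(C)\frac{t(S-C)}{t(S)}=c_C(\sigma).\]
If $C$ and $C'$ are compatible, then all the edges of $\delta(C)$ and $\delta(C')$ lead to $S-C-C'$, and the same argument gives $\E[X_CX_{C'}]=c_{CC'}(\sigma)$. If they are incompatible, then $c_{CC'}(\sigma)=0$.

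Put $u_C=f_CX_C$ and $Y=\sum_Cu_C$. Let $\iota(C,C')$ be $1$ if $C$ and $C'$ are incompatible, and $0$ otherwise. The left side of~\eqref{eq:criterion} is then
\[ \Var Y-\E\sum_{C,C'}\iota(C,C')u_Cu_{C'}.\]
Adding an edge $e$ to $A$ cannot make a polymer hang, and it stops a hanging polymer $C$ from hanging precisely when $e\in\delta(C)$. Therefore
\[ Y(A\cup e)-Y(A)=-\sum_{C:\,e\in\delta(C)}u_C(A).\]
Let $\mu(C,C')$ be the number of edges of $\delta(C)\cap\delta(C')$ that are not in $A$. By Lemma~\ref{lem:poincare}, the left side of~\eqref{eq:criterion} is at most $\E Q$, where
\[ Q=\sum_{C,C'}\big(\mu(C,C')-\iota(C,C')\big)u_Cu_{C'}.\]
Since $\E X_C=c_C(\sigma)$, it suffices to prove that for every $A$,
\begin{equation}\label{eq:pointwise}
Q\leq\kappa N,\qquad\text{where } N=\sum_CX_Cf_C^2.
\end{equation}

Fix $A$. All the sums below are over the polymers that hang in $A$. If $\mu(C,C')\geq 1$, then the coefficient of $u_Cu_{C'}$ in $Q$ lies between $0$ and $\mu(C,C')$. Suppose instead that $\mu(C,C')=0$ and $\iota(C,C')=1$. Then $C$ and $C'$ are equal or nested. Indeed, if they were disjoint, some edge would join them, and that edge would lie in $A$. It would be the only edge of $A$ leaving either set, so $A$ would not connect $C\cup C'$ to $r$. The terms with $C=C'$ and $\mu(C,C)=0$ are not positive. It follows that $Q\leq Q_1+Q_2$, where
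\[ Q_1=\sum_{e\notin A}\Big(\sum_{C:\,e\in\delta(C)}|u_C|\Big)^2,\qquad Q_2=2\sum_{C'\subsetneq C}|u_Cu_{C'}|.\]

The hanging polymers containing a given vertex form a chain. So for each edge $e$ and each $k$, at most two hanging polymers of size $k$ have $e\in\delta(C)$. The Cauchy--Schwarz inequality and~\eqref{eq:Xbound} give
\begin{align*}
\Big(\sum_{C:\,e\in\delta(C)}|u_C|\Big)^2&\leq\Big(\sum_{C:\,e\in\delta(C)}d(C)X_C\Big)\Big(\sum_{C:\,e\in\delta(C)}\frac{X_Cf_C^2}{d(C)}\Big)\\
&\leq 2a\sum_{C:\,e\in\delta(C)}\frac{X_Cf_C^2}{d(C)}.
\end{align*}
When we sum over $e$, each $C$ occurs at most $d(C)$ times. Hence $Q_1\leq 2aN$.

To bound $Q_2$, we use
\[ 2|f_Cf_{C'}|\leq\frac{f_C^2}{(1-\beta)|C|}+(1-\beta)|C|\,f_{C'}^2 .\]
The hanging proper subsets of $C$ correspond to distinct bridges of $(S,A)$ inside $C$, so there are fewer than $|C|$ of them. Each has $X_{C'}\leq a_1$. The first terms therefore contribute at most $a_1N/(1-\beta)=aN$. The hanging proper supersets of $C'$ have distinct sizes, all at least two. The second terms therefore contribute at most
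\[ (1-\beta)\sum_{k\geq 2}ka_k\,N=\Big(a-\frac{\beta(1-\beta)}{y}\Big)N.\]
Adding the three bounds proves~\eqref{eq:pointwise}. Finally, $\kappa<1$ because $a\leq 1/4$ and $0<\beta<1$.
\end{proof}

The chain has exponentially many possible moves, and its rates involve the $\#$P-hard quantities $t(S)$. We now show that it can nonetheless be simulated.

\begin{proposition}\label{prop:sample}
One can sample from $\pi$, to within total variation distance $\varepsilon$, in time polynomial in $m$ and $1/\varepsilon$.
\end{proposition}

\begin{proof}
For each polymer $C$, let $F_C$ be the lexicographically first spanning tree of $G[C]$. From the state $\sigma$, sample $A$ from $\nu_S$, where $S=S(\sigma)$, and then make at most one of the following moves.
\begin{itemize}
\item For each $C\in\sigma$, remove $C$ with probability $1/(4n)$.
\item For each available $C$ that hangs in $A$ and satisfies $F_C\subseteq A$, add $C$ with probability $a_{|C|}/(4n\,d(C))$.
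\end{itemize}
There are fewer than $n$ moves of each kind, and those of the second kind can be listed from the bridges of $(S,A)$. Since $a_k\leq 1$, the chain stays where it is with probability at least $1/2$.

The probability that $C$ hangs in $A$ and $F_C\subseteq A$ is
\[ d(C)\,y^{e(C)-|C|+1}\,\frac{t(S-C)}{t(S)}.\]
So $C$ is added with probability exactly $c_C(\sigma)/(4n)$. By Proposition~\ref{prop:gap}, this lazy reversible chain has stationary distribution $\pi$ and spectral gap at least $(1-\kappa)/(4n)$.

If $G[S]$ is connected, then one fixed set of $|V-S|$ edges extends every connected spanning subgraph of $G[S]$ to one of $G$. Hence $t(S)\leq t(V)$, and so
\begin{equation}\label{eq:Wbound}
W(S)\leq (x-1)^{|V-S|}\,y^m\,t(V).
\end{equation}
As $x-1<1$, this gives $\pi(\emptyset)\geq 2^{-n}y^{-m}$. By the standard spectral bound~\cite[Chapter 12]{LP}, the chain started at $\emptyset$ is within distance $\varepsilon/2$ of $\pi$ after
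\[ \ell=O\big(n(n+m+\log(1/\varepsilon))/(1-\kappa)\big)\]
steps. Using Theorem~\ref{thm:alov}, we perform each step to within total variation distance $\varepsilon/(2\ell)$. The errors add, which proves the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}(i)]
Write $Z(s)=T(G;1+s,y)$ and $s_j=(x-1)(1-1/(2n))^j$. By~\eqref{eq:Wbound}, for $0\leq s\leq 1$ we have
\[ Z(0)\leq Z(s)\leq(1+s2^ny^m)Z(0).\]
So $Z(s_J)$ is within a factor $e^{\varepsilon/3}$ of $Z(0)$ for some $J=O(n(n+m+\log(1/\varepsilon)))$. We estimate $Z(0)$ using Theorem~\ref{thm:alov}.

Let $\pi_j$ be the distribution $\pi$ at the point $(1+s_j,y)$. Then
\[ \frac{Z(s_{j+1})}{Z(s_j)}=\E_{\pi_j}\Big[\Big(1-\frac1{2n}\Big)^{|V-S(\sigma)|}\Big],\]
and the random variable on the right lies in $[1/2,1]$. As a function of $\beta$, the quantity $\kappa$ is continuous and less than $1$ on the closed interval $[0,y/(y+4)]$. So Proposition~\ref{prop:sample} applies to all the $\pi_j$ with a uniform bound on the running time. By Hoeffding's inequality, polynomially many samples give each ratio to within a factor $e^{\varepsilon/(3J)}$, with failure probability at most $1/(10J)$. Dividing the estimate of $Z(0)$ by the product of the estimated ratios gives the required estimate of $Z(s_0)=T(G;x,y)$.
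\end{proof}

We now turn to the hard points. When $\beta>1$, a long path has much greater weight unreached than reached. When $\lambda<1$, pendants force a vertex to be reached. Together these effects encode a Steiner tree.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}(ii)]
Let $H$ be a connected planar graph with $n$ vertices and $m$ edges, and let $K$ be a non-empty set of its vertices. It is NP-hard to find the least number $s$ of edges in a subtree of $H$ containing $K$~\cite{GareyJohnson}.

Choose a root in $K$ and let $L=2m^2$. Form $G_0$ by replacing each edge of $H$ by a path with $L$ edges. Let $T_K=\sum_{S\supseteq K}W(S)$, where the terms $W(S)$ are those of~\eqref{eq:expand} for $G_0$. We claim that
\begin{equation}\label{eq:steiner}
\log_\beta T_K=(L-1)(m-s)+O(m\log L).
\end{equation}

For the lower bound, take $S$ to be the vertex set of a subdivided optimal tree. Each of the other $m-s$ paths has $L-1$ unreached interior vertices, and these span $L-2$ edges. So
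\[ W(S)\geq\beta^{(L-1)(m-s)}\,y^{-m}\min\{1,x-1\}^n.\]

For the upper bound, let $S\supseteq K$ induce a connected graph. The set $S$ meets the interior of each path in an initial and a final segment, so there are at most $2^nL^{2m}$ such sets. At least $s$ paths lie wholly within $S$. The number $u$ of interior vertices outside $S$ is therefore at most $(L-1)(m-s)$, and the complement of $S$ spans at most $u+m$ edges. A connected spanning subgraph of $G_0[S]$ omits at most one edge from each path, so $t(S)\leq((L+1)y)^m$. Since $\beta>1$,
\[ W(S)\leq\beta^{(L-1)(m-s)}\,x^n\,y^m\,((L+1)y)^m.\]
This proves~\eqref{eq:steiner}.

Form $G$ from $G_0$ by adding $k$ pendants at every vertex of $K$. Then $G$ is simple, planar and bipartite. By Lemma~\ref{lem:pendant},
\[ T_K\leq x^{-k|K|}\,T(G;x,y)\leq T_K+\theta^k\,T(G_0;x,y).\]
Here $\theta<1$, $T(G_0;x,y)\leq e^{O(Lm)}$ and $T_K\geq e^{-O(m)}$. So for some $k=O(Lm)$ the last term is at most $T_K$. An approximation to $T(G;x,y)$ now gives $T_K$ to within a constant factor. For large $m$ this determines $s$, by~\eqref{eq:steiner}.
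\end{proof}

When $\lambda>1$, pendants favour the unreached state, while edges to the root favour the reached state. This lets us simulate a ferromagnetic Ising model with local fields of both signs, a problem that Goldberg and Jerrum~\cite{GJ07} showed to be $\#$BIS-hard. A closely related result is the $\#$BIS-hardness of two-terminal unreliability~\cite{FFG}. We give a direct reduction, because the fields must be built using only the fixed point $(x,y)$.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}(iii)]
Here $x,y,\theta>1$. Let $H$ be a bipartite graph with $N$ vertices and vertex classes $L$ and $R$, and let $0<\varepsilon<1$. For $S\subseteq V(H)$, let $\operatorname{cut}(S)$ be the number of edges of $H$ with exactly one end in $S$. Let $b(S)$ be the number of edges from $L\cap S$ to $R-S$. The sets with $b(S)=0$ correspond bijectively to the independent sets $(L\cap S)\cup(R-S)$ of $H$.

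Replace each edge of $H$ by $K$ parallel edges, and join each vertex $v$ to a new root $r$ by $K_v\geq K$ parallel edges. Up to a factor that does not depend on $S$ and is easily computed, the term $W(S\cup r)$ equals
\begin{equation}\label{eq:ising}
P_S\;y^{-K\operatorname{cut}(S)}\prod_{v\in S}\phi_v,\qquad\text{where }\phi_v=\lambda^{-1}y^{K_v}.
\end{equation}
Here $P_S$ is the probability that the subgraph induced by $S\cup r$ remains connected when each edge is retained with probability $1-1/y$. Considering the edges to the root shows that $1-Ny^{-K}\leq P_S\leq 1$.

Two operations change $\phi_v$ while preserving the form of~\eqref{eq:ising}, once the new vertices have been summed out. First, a pendant at $v$ divides $\phi_v$ by $\theta$. Second, we may join $v$ by one edge to a new vertex carrying $j$ pendants, and increase $K_v$ by one. The new vertex and its pendants contribute $x^j+(x-1)\beta^j$ if $v$ is reached, and $(x-1)y\beta^j$ if it is not. So the second operation multiplies $\phi_v$ by
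\[ \gamma_j=1+\frac{\theta^{-j}}{x-1}.\]

Let $\psi_v=y^{-K\deg(v)}$ for $v\in L$, and $\psi_v=y^{K\deg(v)}$ for $v\in R$. Start with $K_v=O(KN)$ large enough that $\phi_v\geq\psi_v$, and add pendants until $\psi_v/\theta<\phi_v\leq\psi_v$. Then, for $j=0,1,\ldots,J$ in turn, multiply $\phi_v$ by $\gamma_j$ as many times as is possible without exceeding $\psi_v$. After stage $j$ we have $\psi_v/\phi_v<\gamma_j$. Since $\gamma_j\leq\gamma_{j+1}^{\theta}$, each stage uses a bounded number of operations. Taking $J=O(\log(N/\varepsilon))$, we obtain $e^{-\varepsilon/N}\psi_v\leq\phi_v\leq\psi_v$ for every $v$.

Considering each edge of $H$ separately shows that
\[ y^{-K\operatorname{cut}(S)}\prod_{v\in S}\psi_v=y^{-2Kb(S)}.\]
For a suitable $K=O(N+\log(1/\varepsilon))$, the sets with $b(S)>0$ contribute at most $\varepsilon$ in total, and $P_S\geq e^{-\varepsilon}$ for all $S$. The sum of~\eqref{eq:ising} over $S$ is then within a factor $e^{2\varepsilon}$ of the number of independent sets of $H$. The graph that we have built has size polynomial in $N$ and $\log(1/\varepsilon)$, so the reduction is approximation-preserving.
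\end{proof}

\section{Rooted Digraphs}\label{sec:digraphs}

The easy points of Theorem~\ref{thm:digraphs} follow from~\eqref{eq:prob}. On $H_1$ the expectation equals $1$, and for $x=1$ it is the probability in Theorem~\ref{thm:cl}.

By Lemma~\ref{lem:bidirect}, every point that is hard for rooted graphs is hard for rooted digraphs. Theorem~\ref{thm:graphs} therefore gives $\#$BIS-hardness when $\lambda>1$, and NP-hardness when $y=1$ and $x>2$. The next proposition completes the proof of Theorem~\ref{thm:digraphs}. It uses a vertex that is reached from either of two others but provides no route between them.

\begin{proposition}
If $x,y>1$ and $\lambda<1$, then approximating the Tutte polynomial of a root-connected digraph at $(x,y)$ is NP-hard.
\end{proposition}

\begin{proof}
Let $H$ be a simple graph with $N$ vertices. Form a digraph $D$ from $V(H)$ and a new root $r$ as follows. Add an edge from $r$ to each vertex of $H$. For each edge $uv$ of $H$, add a vertex $g_{uv}$ with $K$ edges entering it from each of $u$ and $v$, and add $K$ pendants at $g_{uv}$.

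Consider the terms of $T(D;x,y)$ in which $I$ is the set of unreached vertices of $H$. The vertices of $H$ and the edges leaving $r$ contribute $(x-1)^{|I|}$. Suppose that $j$ of the vertices $u$ and $v$ lie in $I$. Then $g_{uv}$, its pendants and the edges entering it contribute
\[ w_j=y^{jK}\Big(\frac{y^{(2-j)K}-1}{y-1}\,x^K+(x-1)\beta^K\Big).\]
Put $w=y^{2K}x^K/(y-1)$. Then
\[ \frac{w_j}{w}=1-y^{-(2-j)K}\,(1-\lambda\theta^K).\]
This lies in $[1-y^{-K},1]$ for $j=0$ and $j=1$, and equals $\lambda\theta^K$ for $j=2$. Since $\theta<1$, there is some $K=O(N)$ for which $w^{-|E(H)|}\,T(D;x,y)$ is within a factor $2$ of
\[ Z(H)=\sum_{I\text{ independent}}(x-1)^{|I|}.\]

Now let $H$ be obtained from a graph $H_0$ with $n$ vertices by replacing each vertex by $s$ independent copies and each edge by a complete bipartite graph. Then $Z(H)=\sum_I(x^s-1)^{|I|}$, where $I$ runs over the independent sets of $H_0$. Let $\alpha$ be the independence number of $H_0$. If $x^s\geq 2$, then
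\[ (x^s-1)^\alpha\leq Z(H)\leq 2^n(x^s-1)^\alpha.\]
For a suitable $s=O(n)$, a constant-factor approximation to $Z(H)$ therefore determines $\alpha$. Finding $\alpha$ is NP-hard~\cite{GareyJohnson}.
\end{proof}

\section{Binary Greedoids}\label{sec:binary}

Let $M$ be a binary matrix with $h$ linearly independent rows, and let $M_k$ be the matroid represented by its first $k$ rows. The feasible sets of size $k$ are the bases of $M_k$. A set that spans $M_k$ also spans $M_j$ for every $j\leq k$. Consequently
\begin{equation}\label{eq:span}
\rho(A)\geq k\quad\text{if and only if}\quad A\text{ spans }M_k.
\end{equation}
This reduces the easy points of Theorem~\ref{thm:binary} to known results on matroids.

\begin{proposition}
If $x,y\geq 1$ and $\lambda\leq 1$, then $T(M;x,y)$ has an FPRAS.
\end{proposition}

\begin{proof}
If $y=1$, then $T(M;x,1)=\sum_{k=0}^h(x-1)^{h-k}b_k$, where $b_k$ is the number of bases of $M_k$. If $y>1$, then by~\eqref{eq:span} the expectation in~\eqref{eq:prob} equals
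\[ \lambda^h+(1-\lambda)\sum_{k=1}^h\lambda^{h-k}\Pr(A\text{ spans }M_k).\]
In both cases the coefficients are non-negative, and each term has an FPRAS by Theorem~\ref{thm:alov}.
\end{proof}

For the hard points we use the thickening and the full rank attachment of~\cite{KN}. The following proposition completes the proof of Theorem~\ref{thm:binary}.

\begin{proposition}
If $x,y\geq 1$ and $\lambda>1$, then approximating the Tutte polynomial of a binary greedoid at $(x,y)$ is NP-hard.
\end{proposition}

\begin{proof}
Let $B$ be an $h\times m$ binary matrix with independent rows, and let $d$ be the least weight of a non-zero vector in its row space. Vardy~\cite{Vardy} proved that finding $d$ is NP-hard. Choose integers $K$, $k$ and $K'$ of polynomial size, in this order, so that
\[ y^K>8(2\lambda)^h,\qquad \lambda^k\geq 2y^{Km},\qquad y^{K'}\geq k\lambda^k.\]
Let $M$ be block diagonal. Its first block is $B$ with each column repeated $K$ times. Its second block is the $k\times k$ identity matrix with each column repeated $K'$ times.

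Let $A$ be the random set in~\eqref{eq:prob}, and let $F$ be the event that $A$ does not span $M_h$. This event occurs precisely when $A$ misses every copy of every column in the support of some non-zero vector in the row space of $B$. Hence
\[ y^{-Kd}\leq\Pr(F)\leq 2^hy^{-Kd}.\]
If $F$ occurs, then by~\eqref{eq:span} the quantity $\rho(E)-\rho(A)$ lies between $k$ and $k+h$. If $F$ does not occur, then it is at most $k$, and it is zero unless $A$ misses all the copies of some column of the identity matrix. The latter event has probability at most $ky^{-K'}\leq\lambda^{-k}$. Therefore
\[ \lambda^ky^{-Kd}\leq\E\big[\lambda^{\rho(E)-\rho(A)}\big]\leq 2+(2\lambda)^h\lambda^ky^{-Kd}\leq 2(2\lambda)^h\lambda^ky^{-Kd}.\]
By the choice of $K$, an approximation to this expectation within a factor $2$ determines $d$.
\end{proof}

\appendix
\section{Proof of the spectral criterion}\label{sec:appendix}

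In this appendix we prove Lemma~\ref{lem:bochner}, following the method of~\cite{BCDP,KKO,Gobel}.

\begin{proof}[Proof of Lemma~\ref{lem:bochner}]
Write $\nabla_ig(\sigma)=g(\sigma\cup i)-g(\sigma)$. Every difference below is multiplied by a rate that vanishes unless the sets involved belong to $\mathcal S$. The generator of the chain is
\[ \mathcal Lg(\sigma)=\sum_ic_i(\sigma)\nabla_ig(\sigma)-\sum_{j\in\sigma}\nabla_jg(\sigma-j).\]
By reversibility, its Dirichlet form is
\[ \mathcal E(g,h)=-\E_\pi[g\,\mathcal Lh]=\E_\pi\sum_ic_i\,\nabla_ig\,\nabla_ih .\]
Substituting $\sigma\cup i$ for $\sigma$ shows that $\mathcal E(g,g)$ is the right side of the variance inequality in the lemma.

Let $D_{ij}=\nabla_i\nabla_jg$, which is symmetric in $i$ and $j$. If $c_i(\sigma)>0$, then
\begin{align*}
\nabla_i(\mathcal Lg)(\sigma)={}&\sum_jc_j(\sigma\cup i)\nabla_jg(\sigma\cup i)-\sum_jc_j(\sigma)\nabla_jg(\sigma)\\
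&-\nabla_ig(\sigma)-\sum_{j\in\sigma}D_{ij}(\sigma-j).
\end{align*}
We substitute this into $\E_\pi[(\mathcal Lg)^2]=-\mathcal E(g,\mathcal Lg)$. In the first sum we use
\[ c_i(\sigma)c_j(\sigma\cup i)=c_{ij}(\sigma)\quad\text{and}\quad\nabla_jg(\sigma\cup i)=\nabla_jg(\sigma)+D_{ij}(\sigma).\]
In the last sum we write $\sigma=\tau\cup j$ and use $\pi(\sigma)c_i(\sigma)=\pi(\tau)c_{ij}(\tau)$. The result is
\begin{align*}
\E_\pi[(\mathcal Lg)^2]={}&-\E_\pi\sum_{i,j}c_{ij}\nabla_ig\,(\nabla_jg+D_{ij})+\E_\pi\sum_{i,j}c_ic_j\nabla_ig\,\nabla_jg\\
&+\mathcal E(g,g)+\E_\pi\sum_{i,j}c_{ij}(\nabla_ig+D_{ij})D_{ij}\\
={}&\ \mathcal E(g,g)-\E_\pi\sum_{i,j}(c_{ij}-c_ic_j)\nabla_ig\,\nabla_jg+\E_\pi\sum_{i,j}c_{ij}D_{ij}^2.
\end{align*}
The last term is non-negative. Applying~\eqref{eq:criterion} with $f_i=\nabla_ig(\sigma)$ therefore gives
\[ \E_\pi[(\mathcal Lg)^2]\geq(1-\kappa)\,\mathcal E(g,g).\]
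Taking $g$ to be an eigenfunction shows that every non-zero eigenvalue of $-\mathcal L$ is at least $1-\kappa$. The chain is irreducible, so the lemma follows.
\end{proof}

\end{document}
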